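\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\de{\partial}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\UU{\mathfrak U}
\def\l{\langle}
\def\r{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{The optimal decay law in stable mixing estimates for monotone shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
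We study a passive scalar with diffusivity $\nu\ll1$, advected by a shear flow whose slope is at least $1$ and of class $C^\alpha$. For $\alpha>1$ and any $p<\alpha$, we prove that its $\dot H^{-1}$ norm is bounded by a multiple of $t^{-1}\e^{-K}$, where
\[
K=\min_{n\geq1}\Big\{\frac{\nu t^3}{12n^2}+(n-1)\frac p3|\log\nu|\Big\}.
\]
This exponent is optimal at all times, including its constants. Thus Kelvin's estimate for the Couette flow remains valid up to a time of order $\nu^{-1/3}|\log\nu|^{1/3}$, and the decay then continues at a rate of order $\nu^{1/3}|\log\nu|^{2/3}$. For each individual profile we compute the best constant in this rate from the local slope and the local H\"older exponent. Finally, Couette is the only strictly monotone shear flow with super-exponential decay, which answers a question of Coti Zelati.

The upper bounds come from a complex shift of Brownian paths. The lower bounds come from an echo mechanism and a trace formula.
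\end{abstract}

\maketitle

\section{Introduction}
A shear flow stretches a passive scalar into thin filaments, which diffusion then erases. The quantitative study of this process starts with Kelvin \cite{Kelvin}. Given a profile $u:\R\to\R$ and a diffusivity $\nu>0$, let $f$ solve
\begin{equation}\label{eq:ADE}
\de_tf+u(y)\de_xf=\nu\de_{yy}f\quad\text{in }(0,\infty)\times\T\times\R,\qquad f|_{t=0}=f^{in},
\end{equation}
or the same equation with $\Delta$ in place of $\de_{yy}$. Write $f_{\neq}$ for $f$ minus its average in $x$, and $\l t\r=\sqrt{1+t^2}$. For the Couette flow $u(y)=y$, Kelvin's explicit solution gives
\begin{equation}\label{eq:Kelvin}
\|f_{\neq}(t)\|_{L^2}\leq\e^{-\nu t^3/12}\|f^{in}_{\neq}\|_{L^2},\qquad
\|f_{\neq}(t)\|_{\dot H^{-1}}\leq\frac{C\e^{-\nu t^3/12}}{\l t\r}\|f^{in}_{\neq}\|_{H^1}.
\end{equation}
The second bound is called a \emph{stable mixing estimate}, because it retains the inviscid decay $1/t$ as $\nu\to0$.

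Coti Zelati \cite[Theorem 1.1]{CZ} proved a stable mixing estimate for all $u\in C^3$ with $\inf u'>0$ and $|u''|+|u'''|\lesssim u'$. In his theorem the exponential factor is $\e^{-c\nu^{1/3}t}$, and the datum is measured in norms with weight $u'$. He asked whether super-exponential decay as in \eqref{eq:Kelvin} holds for any flow other than Couette \cite[Remark 1.4]{CZ}. We find the optimal exponential factor and answer this question.

\subsection{The main results}
For $\alpha=j+\gamma$, with $j\geq0$ an integer and $\gamma\in(0,1]$, we write $C^\alpha=C^{j,\gamma}$. Our assumption is that for some $\alpha>0$ and $\UU\geq1$
\begin{equation}\tag{H$_\alpha$}\label{eq:H}
u'(y)\geq1,\qquad \|u'\|_{C^\alpha(y-1,y+1)}\leq\UU\,u'(y),\qquad\forall y\in\R.
\end{equation}
The lower bound $1$ is a normalization: if $\inf u'=m>0$, replace $(u,\nu,t)$ by $(u/m,\nu/m,mt)$. The hypothesis of \cite{CZ} then implies \eqref{eq:H} with $\alpha=2$. For $p>0$ and $\nu\in(0,1)$ define
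\begin{equation}\label{eq:K}
K_p(t,\nu)=\min_{n=1,2,\dots}\Big\{\frac{\nu t^3}{12n^2}+(n-1)\frac p3|\log\nu|\Big\},\qquad
E_p(\nu)=\Big(\frac p4\Big)^{2/3}\nu^{1/3}|\log\nu|^{2/3}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H} and let $0<p<\alpha$. There exist $C_0,\nu_0>0$, depending only on $\alpha,p,\UU$, such that for $\nu\in(0,\nu_0]$ and $t\geq0$
\begin{equation}\label{eq:main1}
\|f_{\neq}(t)\|_{L^2}\leq C_0\,\e^{-K_p(t,\nu)}\|f^{in}_{\neq}\|_{L^2}.
\end{equation}
The same holds with the norm $\|u'\cdot\|_{L^2}$ on both sides. If $\alpha>1$, we have the stable mixing estimate
\begin{equation}\label{eq:main2}
\|f_{\neq}(t)\|_{\dot H^{-1}}\leq C_0\frac{\e^{-K_p(t,\nu)}}{\l t\r}\Big[\|f^{in}_{\neq}\|_{L^2}+\|\de_yf^{in}_{\neq}\|_{L^2}\Big].
\end{equation}
If $\alpha\leq1$, then \eqref{eq:main2} holds with $\l t\r^{-\alpha}\e^{-K_p/2}$ in place of $\l t\r^{-1}\e^{-K_p}$.
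\end{theorem}

The minimum in \eqref{eq:K} is attained at $n=1$ precisely when
\[
t\leq T_p(\nu):=\Big(\frac{16p}{3}\Big)^{1/3}\nu^{-1/3}|\log\nu|^{1/3}.
\]
Up to that time, therefore, \eqref{eq:Kelvin} holds for every profile in the class of \cite{CZ}, with Kelvin's constant $1/12$ and a uniform prefactor. For later times we have (see Section \ref{sub:not})
\begin{equation}\label{eq:KE}
E_p(\nu)\,t-\frac p3|\log\nu|\leq K_p(t,\nu)\leq E_p(\nu)\,t,
\end{equation}
so the rate $\nu^{1/3}$ of \cite{CZ} improves by a factor $|\log\nu|^{2/3}$.

The first Fourier mode of \eqref{eq:ADE} evolves under $S_\nu(t)=\e^{-tL_\nu}$, where $L_\nu=-\nu\de_{yy}+iu$. We denote by $\|\cdot\|$ the operator norm on $L^2(\R)$ and by $\|\cdot\|_*$ the norm from $H^1(\R)$ to $H^{-1}(\R)$. The next result shows that the whole function $K_p$ is optimal.

\begin{theorem}\label{thm:opt}
For each $\alpha>0$ there is a smooth profile satisfying \eqref{eq:H} with $\UU=2$ such that, for every $p>\alpha$ and all sufficiently small $\nu$,
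\begin{equation}\label{eq:opt}
\|S_\nu(t)\|\geq\e^{-K_p(t,\nu)},\qquad\|S_\nu(t)\|_*\geq\l t\r^{-2}\e^{-K_p(t,\nu)},\qquad\forall t\geq0.
\end{equation}
\end{theorem}

This concerns the worst profile in the class. To treat an individual one, let $p_*(u)\in(0,\infty]$ be the supremum of all $p>0$ for which there exist $h,C>0$ with
\begin{equation}\label{eq:P}
\|u'\|_{C^{p/u'(y)}(y-h,y+h)}\leq Cu'(y),\qquad\forall y\in\R.
\end{equation}
Apart from uniformity at infinity, $p_*(u)$ is the infimum over $y$ of the slope $u'(y)$ times the local H\"older exponent of $u'$ at $y$. For instance, $u(y)=y(1+|y|^3)$ has $p_*(u)=3$. Set
\[
\Lambda(\nu)=\inf\{\Re\lambda:\lambda\in\spec L_\nu\},\qquad\inf\emptyset=\infty.
\]

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:H} for some $\alpha>0$. Then
\begin{equation}\label{eq:rate}
\liminf_{\nu\to0}\frac{\Lambda(\nu)}{\nu^{1/3}|\log\nu|^{2/3}}=\Big(\frac{p_*(u)}{4}\Big)^{2/3}.
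\end{equation}
Moreover, if $0<p<p_*(u)$ and $\nu$ is small, then $\l t\r\|S_\nu(t)\|\leq\e^{-E_p(\nu)t}$ for all $t\geq\nu^{-2/5}$.
\end{theorem}

No amount of smoothness restores \eqref{eq:Kelvin} for all times. The last result needs no regularity or growth assumption.

\begin{theorem}\label{thm:rigid}
Let $u:\R\to\R$ satisfy $u(y)-u(z)\geq m(y-z)$ for some $m>0$ and all $y>z$. If $u$ is not affine, there exist $C_u,\nu_u>0$ such that, for every $\nu\in(0,\nu_u]$, the operator $L_\nu$ has an eigenvalue with $|\lambda|\leq C_u$.
\end{theorem}

\begin{remark}[On the super-exponential decay]\label{rem:super}
Let $u$ be as in Theorem \ref{thm:rigid} and fix any $\nu>0$. For each integer $k\geq\nu/\nu_u$, an eigenpair $(\lambda,\psi)$ of $L_{\nu/k}$ gives the solution $\Re[\e^{ikx-k\lambda t}\psi(y)]$ of \eqref{eq:ADE}. It lies in $H^1$ and decays exactly exponentially. Hence neither estimate in \eqref{eq:Kelvin} holds, whatever the constants, and the answer to the question of \cite{CZ} is negative. Remark \ref{rem:C1} extends this to $C^1$ profiles that are not assumed monotone.
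\end{remark}

\begin{remark}[Fourier modes]
The proof gives Theorem \ref{thm:main} for each mode $k\geq1$ with $\nu/k\leq\nu_0$, with $(t,\nu)$ replaced by $(kt,\nu/k)$. Letting $\nu\to0$ gives the inviscid estimate. When $\alpha\leq1$, the power $\l t\r^{-\alpha}$ cannot be improved (Remark \ref{rem:alpha}).
\end{remark}

\begin{remark}[The Batchelor scale]
An eigenfunction of $L_\nu$ satisfies $\nu\|\psi'\|^2=\Re\lambda\,\|\psi\|^2$. So, under the assumptions of Theorem \ref{thm:rigid}, some solutions keep a length scale $\|f\|_{L^2}/\|\de_yf\|_{L^2}\gtrsim\nu^{1/2}$ forever. For the Couette flow this ratio tends to zero.
\end{remark}

\begin{remark}[What is not proved]
The algebraic factors in \eqref{eq:main2} and \eqref{eq:opt} differ by one power of $t$. We do not treat $p=\alpha$, and we do not claim that the factor $1/2$ is needed when $\alpha\leq1$. Theorem \ref{thm:rate} does not identify the $\limsup$, and Theorem \ref{thm:rigid} says nothing about modes with $\nu/k>\nu_u$.
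\end{remark}

\subsection{Mixing and enhanced diffusion}
Enhanced diffusion by shear flows has been proved by hypocoercivity \cite{BCZ}, resolvent estimates \cite{Wei} and probabilistic methods \cite{GLM,Vil}. For monotone flows these methods give the rate $c\nu^{1/3}$, which is the best possible in a bound $C\e^{-\lambda t}$ with $C$ independent of $\nu$. After \cite{CZ}, mixing estimates uniform in $\nu$ were obtained for the Navier--Stokes equations linearized at monotone flows \cite{CWZ,Jia}. For passive scalars in shear flows with critical points they are due to Albritton and Beekie \cite{AB}, and Liss and Luan \cite{LL} gave stochastic proofs. When there are critical points, the leftmost eigenvalues are described in \cite{AB,ABM}.

The closest earlier results are semiclassical, with $h=\sqrt\nu$. For $C^\infty$ symbols, Sj\"ostrand \cite{Sj} proved a microlocal semigroup bound with a cubic exponent and unspecified constants. He deduced that, locally, there is no spectrum within distance $C(h\log\frac1h)^{2/3}$ of the boundary of the range of the symbol, for any $C$. He credits a model case to Bordeaux Montrieux. This corresponds to the case $p_*(u)=\infty$ of \eqref{eq:rate}. Larger spectrum-free regions are known for analytic \cite{DSZ} and Gevrey \cite{Xiong} symbols. These works do not cover finite regularity or negative Sobolev norms. To our knowledge, the exact law \eqref{eq:K}, the formula \eqref{eq:rate} and Theorem \ref{thm:rigid} are new.

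\subsection{Main ideas}
The shear moves the $y$-frequency of the scalar at speed at least $1$. Over a time $\tau$, the cheapest trajectory runs from $\tau/2$ to $-\tau/2$ and is damped by $\e^{-\nu\tau^3/12}$. The Fourier component of $u$ at frequency $\tau$ can send the scalar back to $\tau/2$. We call this an \emph{echo}. Its amplitude is about $\tau^{-\alpha}\approx\nu^{\alpha/3}$, and a trajectory with $n-1$ equally spaced echoes gives the $n$-th term in \eqref{eq:K}.

For the upper bound we split $u$ into an analytic part and a small remainder. The analytic part is handled by shifting Brownian paths into the complex plane, and the remainder by a Dyson expansion. The shift is a path-space form of the complex deformations in \cite{DSZ,Sj}. Real variations of Brownian paths are used in \cite{GLM,Vil}, and the pathwise integration by parts that gives $1/t$ is the one in \cite{LL}.

Theorems \ref{thm:rate} and \ref{thm:rigid} use the trace of the semigroup. Computed from the kernel, the trace sees the Fourier transform of the profile. Computed from the eigenvalues, it is small if the spectrum is far away. The analogous principle for scattering resonances is in \cite{SZ}.

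\subsection{Notation and conventions}\label{sub:not}
For $k\geq1$, the $k$-th Fourier coefficient of $f$ evolves under $S_{\nu/k}(kt)$, and negative modes follow by conjugation. The full Laplacian adds a factor $\e^{-\nu k^2t}$. On nonzero modes the $\dot H^{-1}$ norm is bounded by the $L^2_xH^{-1}_y$ norm.

For real, locally bounded $u$, the operator $L_\nu$ on its maximal domain is m-accretive and has $C_c^\infty(\R)$ as a core \cite{Kato}. We write $S^u_\nu$ to display the profile and drop indices when they are clear. If $B$ is a Brownian motion with $\E B_s^2=2\nu s$, the Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
S^u_\nu(t)g(y)=\E\Big[\e^{-i\int_0^tu(y+B_s)\dd s}g(y+B_t)\Big].
\end{equation}
Thus $S(t)$ is a contraction, symmetric for the pairing $\int g\varphi\,\dd y$. By dominated convergence, $\|S^u(t)\|$ and $\|S^u(t)\|_*$ are lower semicontinuous under locally uniform convergence of $u$. We also have, for $\mu\geq1$,
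\begin{equation}\label{eq:scale}
S^{\mu u}_\nu(t)=S^u_{\nu/\mu}(\mu t),\qquad K_p(\mu t,\nu/\mu)\geq K_p(\mu^{2/3}t,\nu)\geq K_p(t,\nu).
\end{equation}

With $\ell=\frac p3|\log\nu|$ and $\tau=t/n$, the expression minimized in \eqref{eq:K} equals $t(\nu\tau^2/12+\ell/\tau)-\ell$. The bracket has minimum $E_p$, attained at $\tau_0=(6\ell/\nu)^{1/3}$. This gives the first inequality in \eqref{eq:KE}, and $n=\lceil t/\tau_0\rceil$ gives the second. The same computation with $1$ in place of $\ell$ shows that
\begin{equation}\label{eq:Klow}
K_p(t,\nu)\geq\tfrac45\nu^{1/3}t-1\qquad\text{whenever }\ell\geq1.
\end{equation}
Finally, $\widehat\phi(y)=\int\phi(t)\e^{-ity}\dd t$, $D=-i\de_y$, and $\chi$ is a fixed smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\section{Complex shifts and the stable mixing estimate}
In this section we prove Theorem \ref{thm:main}. Let $(a,\theta)=(1,1)$ if $\alpha>1$ and $(a,\theta)=(\alpha,1/2)$ if $\alpha\leq1$. The main step is the case of bounded slope.

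\begin{proposition}\label{prop:bounded}
Let $u'\geq1$, $\|u'\|_{C^\alpha(\R)}\leq A$ and $0<p<\alpha$. There are $C,\nu_0>0$, depending only on $\alpha,p,A$, such that for $\nu\leq\nu_0$ and $t\geq0$
\begin{equation}\label{eq:goal}
\|S(t)\|\leq C\e^{-K_p(t,\nu)},\qquad\|S(t)\|_*\leq C\l t\r^{-a}\e^{-\theta K_p(t,\nu)}.
\end{equation}
\end{proposition}

\subsection{Analytic profiles}
\begin{lemma}\label{lem:shift}
Let $v$ be entire and real on $\R$. Suppose that $\Re v'\geq\mu$ and $|v''|\leq M$ in the strip $|\Im z|\leq\delta$, where $\mu\in[1/2,1]$. Let $\kappa=\mu^2\nu/12$, and let $P$ be the Fourier projection onto $[-1/\delta,1/\delta]$. If $2\nu t^2\leq\delta$, then
\begin{gather}
\|S^v(t)\|\leq\e^{-\kappa t^3},\qquad\|S^v(t)\|_*\leq C(1+M)t^{-1}\e^{-\kappa t^3},\label{eq:shift1}\\
\|S^v(t)P\|=\|PS^v(t)\|\leq2\e^{-4\kappa t^3}.\label{eq:shift2}
\end{gather}
\end{lemma}

\begin{proof}
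Take $g,\varphi$ with Fourier transforms in $C_c^\infty$, and a smooth path $\sigma:[0,t]\to[0,\delta/2]$ with $\sigma(0)=0$. For real $\zeta$, \eqref{eq:FK} and the Cameron--Martin formula give
\begin{equation}\label{eq:CM}
\int\varphi\,S^v(t)g\,\dd y=\E\Big[\e^{-\frac\zeta{2\nu}\int_0^t\dot\sigma\dd B-\frac{\zeta^2}{4\nu}\int_0^t\dot\sigma^2\dd s}\int\e^{-i\Phi(y)}g(y+B_t+\zeta\sigma(t))\varphi(y)\,\dd y\Big],
\end{equation}
where $\Phi(y)=\int_0^tv(y+B_s+\zeta\sigma(s))\dd s$. If $-2\leq\Im\zeta\leq0$, then $\Im\Phi\leq\mu\Im\zeta\int\sigma\leq0$. Hence the right-hand side is continuous in this strip and holomorphic inside it. It is constant on the real axis, so by Schwarz reflection it is constant. We take $\zeta=-i$. The two exponentials in \eqref{eq:CM} then have a product of modulus at most $\e^{J}$, where
\[
J=\int_0^t\Big(\frac{\dot\sigma^2}{4\nu}-\mu\sigma\Big)\dd s.
\]

For $\sigma(s)=\nu\mu s(t-s)$ we have $\sigma(t)=0$ and $J=-\kappa t^3$. The Cauchy--Schwarz inequality gives the first bound in \eqref{eq:shift1}. For the second, note that $|\Phi'|\geq t/2$ and $|\Phi''|\leq Mt$, and use
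\[
\int\e^{-i\Phi}F\,\dd y=-i\int\e^{-i\Phi}(F/\Phi')'\,\dd y,\qquad F=g(\cdot+B_t)\varphi.
\]
For $\sigma(s)=\nu\mu s(2t-s)$ we have $J=-4\kappa t^3$. If $g=Pg$, then $\|g(\cdot-i\sigma(t))\|\leq\e^{1/2}\|g\|$. This bounds $S^v(t)P$, and $PS^v(t)$ is its transpose.
\end{proof}

Long times will be handled by the following observation, valid for any submultiplicative norm.

\begin{lemma}\label{lem:iter}
Let $0<p<p'$, $\eta>0$ and $t_1=\nu^{-(1+\eta)/3}$. Suppose that $\|S(t)\|\leq C\nu^{-C}\e^{-E_{p'}(\nu)t}$ for $t\in[t_1/2,t_1]$. If $\nu$ is small in terms of $p,p',\eta,C$, then
\[
(1+t)\|S(t)\|\leq\e^{-E_p(\nu)t}\leq\e^{-K_p(t,\nu)},\qquad\forall t\geq t_1/2.
\]
\end{lemma}

\begin{proof}
On $[t_1/2,t_1]$ we have $(E_{p'}-E_p)t\gtrsim\nu^{-\eta/3}\gg|\log\nu|$, so the claim holds there. Every larger $t$ is a sum of numbers in this interval, and $(1+t)\|S(t)\|$ is submultiplicative.
\end{proof}

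\subsection{The echo expansion and proof of Proposition \ref{prop:bounded}}
Fix $p'\in(p,\alpha)$ and a small $\eta>0$, depending on $\alpha$ and $p'$. By \eqref{eq:KE} and Lemma \ref{lem:iter}, it suffices to prove \eqref{eq:goal}, with $p'$ in place of $p$, when $\nu t^3\leq\nu^{-\eta}$. We may assume that $t$ exceeds a large constant. Put
\[
b=\max\{1,\nu t^3\},\qquad\delta=\frac{2b}{t},\qquad v=\chi(\delta D)u,\qquad w=u-v.
\]
Then $\delta$ is small and $2\nu t^2\leq\delta$. The kernel of $\chi(D)$ is entire and has vanishing moments of positive order. It is uniformly Schwartz, with integral one, on the lines $|\Im z|\leq1$. Therefore
\[
\omega:=\|w\|_{L^\infty}\leq C\delta^{1+\alpha},\qquad|v'(z)-u'(\Re z)|\leq C\delta^a,\qquad|v''(z)|\leq C\delta^{a-1}\qquad(|\Im z|\leq\delta).
\]
So Lemma \ref{lem:shift} applies to all times up to $t$, with $\mu=1-C\delta^a$ and $M=C\delta^{a-1}$.

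Iterating Duhamel's formula gives $S^u(t)=\sum_{n\geq1}I_n$, where $I_1=S^v(t)$ and
\[
I_n=(-i)^{n-1}\int_{s_1+\dots+s_n=t}S^v(s_n)\,w\,S^v(s_{n-1})\cdots w\,S^v(s_1).
\]
The simplex has volume $t^{n-1}/(n-1)!$. By convexity,
\[
\sum_{j=1}^ns_j^3\geq\frac{t^3}{n^2},\qquad4s_1^3+\sum_{j=2}^{n-1}s_j^3+4s_n^3\geq\frac{t^3}{(n-1)^2}\quad(n\geq2).
\]
For the second inequality, use the points $2s_1,s_2,\dots,s_{n-1},2s_n$ with weights $\frac12,1,\dots,1,\frac12$. Hence \eqref{eq:shift1} and \eqref{eq:shift2} give
\[
\|I_n\|\leq\frac{(\omega t)^{n-1}}{(n-1)!}\e^{-\kappa t^3/n^2},\qquad\|PI_nP\|\leq4\frac{(\omega t)^{n-1}}{(n-1)!}\e^{-\kappa t^3/(n-1)^2}\quad(n\geq2).
\]
We use \eqref{eq:shift1} for $\|I_1\|_*$, and $\|I_n\|_*\leq\|PI_nP\|+2\delta\|I_n\|$ for $n\geq2$. Since $\delta=2b/t$ and $\delta^{a-1}t^{-1}\leq t^{-a}$, summation yields
\begin{equation}\label{eq:Q}
\|S^u(t)\|\leq\e\,Q,\qquad\|S^u(t)\|_*\leq C(t^{-a}+\omega t)Q,\qquad Q=\sup_{n\geq1}(b\omega t)^{n-1}\e^{-\kappa t^3/n^2}.
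\end{equation}

Note that $\omega t\leq Cb^{1+\alpha}t^{-\alpha}$. If $\nu t^3\leq1$, then $b=1$, $Q\leq1$ and $K_{p'}\leq1/12$, so we are done. Otherwise $t\geq\nu^{-1/3}$ and $b\leq\nu^{-\eta}$. For small $\eta$ and $\nu$ we get
\[
b\omega t\leq C\nu^{\alpha/3-(2+\alpha)\eta}\leq\nu^{p'/3},\qquad(1-\mu^2)\nu t^3\leq Cb^2t^{-a}\leq1.
\]
Thus $Q\leq C\e^{-K_{p'}}$. If $\alpha>1$ and $\eta$ is small, then $\omega t\leq C/t$. If $\alpha\leq1$, then $\omega t\leq Cb^2t^{-\alpha}\leq Ct^{-\alpha}\e^{K_{p'}/2}$ by \eqref{eq:Klow}. In both cases \eqref{eq:Q} gives \eqref{eq:goal}.\qed

\subsection{Localization and proof of Theorem \ref{thm:main}}\label{sub:loc}
Assume \eqref{eq:H}. Let $0<h\leq1/3$, $y_j=jh$ and $J_j=(y_j-3h,y_j+3h)$. Take a smooth partition of unity $\chi_j\geq0$, with $\chi_j$ supported in $[y_j-h,y_j+h]$. Take also smooth cutoffs $0\leq\zeta_j\leq1$, supported in $J_j$ and equal to $1$ on $[y_j-2h,y_j+2h]$. Both families are translates of fixed functions. Define
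\[
\mu_j=\inf_{J_j}u'\geq1,\qquad u_j(y_j)=u(y_j),\qquad u_j'=\zeta_ju'+(1-\zeta_j)\mu_j.
\]
The profiles $u_j/\mu_j$ satisfy the assumptions of Proposition \ref{prop:bounded}, uniformly in $j$.

A path that starts in the support of $\chi_j$ and moves by at most $h$ stays where $u_j=u$ and $\zeta_j=1$. So \eqref{eq:FK} gives
\[
S^u(t)=\sum_j\chi_jS^{u_j}(t)\zeta_j+\mathcal E,\qquad|\mathcal Eg(y)|\leq2\E\Big[|g(y+B_t)|;\ \sup_{s\leq t}|B_s|>h\Big].
\]
The event here has probability at most $2\e^{-h^2/(4\nu t)}$, and the intervals $J_j$ have bounded overlap. For $\nu t\leq1$ we obtain
\begin{equation}\label{eq:loc}
\|S^u(t)\|\leq C_h\sup_j\|S^{u_j}(t)\|+C\e^{-h^2/(8\nu t)},
\end{equation}
and the same inequality with $\|\cdot\|_*$ on both sides. Since $u'(y+z)\leq\UU^{1+|z|}u'(y)$, the left-hand side of \eqref{eq:loc} may also be replaced by the operator norm for $\|u'\cdot\|_{L^2}$. In that case, $\mathcal E$ is bounded by applying the Cauchy--Schwarz inequality to the expectation of $\UU^{1+|B_t|}$ on the same event.

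Now take $h=1/3$ and $p'\in(p,\alpha)$. By \eqref{eq:scale} and Proposition \ref{prop:bounded}, each $S^{u_j}$ satisfies \eqref{eq:goal} with $p'$. For $t\leq\nu^{-2/5}$, the last term in \eqref{eq:loc} is at most $C\l t\r^{-1}\e^{-\nu t^3/12}$. Hence $S^u$ satisfies \eqref{eq:goal} with $p'$ for such $t$. Lemma \ref{lem:iter}, with $\eta=1/5$, gives \eqref{eq:goal} with $p$ for all $t$. The weighted estimate follows in the same way. To conclude, apply these bounds to $S_{\nu/k}(kt)$, use \eqref{eq:scale}, and sum over $k$.\qed

\section{Echoes and optimality}
We now exhibit the echoes and prove Theorem \ref{thm:opt}. For $\xi\geq1$ and a small constant $c=c(\alpha)>0$, let
\begin{equation}\label{eq:uxi}
u_\xi(y)=\mu y-\omega\sin\xi y,\qquad\omega=c\,\xi^{-1-\alpha},\qquad\mu=1+\omega\xi,\qquad\tau=\xi/\mu.
\end{equation}
Thus $u_\xi'=1+c\,\xi^{-\alpha}(1-\cos\xi y)$. We also set $u_\infty(y)=y$.

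\begin{proposition}\label{prop:echo}
Let $\Gamma=\nu\xi^2\tau$ and $\vartheta=\omega\tau$. If $\Gamma$ exceeds an absolute constant and $\vartheta\leq\Gamma^{-2}$, then for every $n\geq1$ both $\|S^{u_\xi}(n\tau)\|$ and $(1+\xi^2/4)\|S^{u_\xi}(n\tau)\|_*$ are at least
\[
\tfrac14\,\e^{-n\Gamma/12}(\vartheta/\Gamma)^{n-1}.
\]
\end{proposition}

\begin{proof}
Let $g(t)=S^{u_\xi}(t)g(0)$. For each $\eta_0$, the values $a_j=\widehat g(t,\eta_0+j\xi-\mu t)$, $j\in\Z$, solve a closed system in $\ell^2(\Z)$. The entries of its propagator are continuous in $\eta_0$. By concentrating $\widehat g(0)$ near $\eta_0=\xi/2$, we may therefore consider this fiber alone, with $a(0)=e_0$. In the time $s=t/\tau$ the system is
\[
a_j'=-\Gamma(j+\tfrac12-s)^2a_j+\tfrac\vartheta2(a_{j-1}-a_{j+1}).
\]
At $s=n$ the component $a_{n-1}$ sits at frequency $-\xi/2$, so it suffices to bound $a_{n-1}(n)$ from below.

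Let $d(s)=\min_j(j+\frac12-s)^2$, which has period $1$ and mean $1/12$. Then $z_j=(\Gamma\vartheta)^{-j}\e^{\Gamma\int_0^sd}a_j$ solves
\[
z_j'=-V_jz_j+\frac1{2\Gamma}z_{j-1}-\frac{\Gamma\vartheta^2}2z_{j+1},\qquad V_j=\Gamma\big[(j+\tfrac12-s)^2-d(s)\big]\geq0,
\]
and $V_j=0$ on $[j,j+1]$. Expand the propagator from $s=1/2$ to $s=3/2$ in the coupling terms. The term of order zero is diagonal, with entries $\e^{-\Gamma(j-1/2)^2}\leq\e^{-\Gamma/4}$. A single jump from $j-1$ to $j$ contributes
\[
\frac1{2\Gamma}\int_{1/2}^{3/2}\e^{-\Gamma(j-s)^2}\dd s.
\]
This is at most $\e^{-\Gamma/4}$ if $j\neq1$. For $j=1$ it is a number $\gamma$ with $\gamma\sim\frac{\sqrt\pi}2\Gamma^{-3/2}$ as $\Gamma\to\infty$. All other terms together have norm $O(\Gamma^{-2})$. So the propagator is
\[
z\mapsto\gamma\big[z_0e_1+O(\Gamma^{-1/2})\|z\|\big].
\]

The system is real and invariant under $(s,j)\mapsto(s+1,j+1)$. Also $z(1/2)=e_0+O(\Gamma^{-1})$. For large $\Gamma$, induction on $j\geq0$ gives
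\[
\|z(j+\tfrac12)\|\leq2z_j(j+\tfrac12),\qquad z_j(j+\tfrac12)\geq\tfrac12(\gamma/2)^j.
\]
Since $V_{n-1}=0$ on $[n-\frac12,n]$, it follows that $z_{n-1}(n)\geq\frac14(\gamma/2)^{n-1}$. Returning to $a_{n-1}(n)$ and using $\Gamma\gamma/2\geq1/\Gamma$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $(\xi_i)$ be dense in $[1,\infty)$. Choose cutoffs $0\leq\zeta_i\leq1$ with well separated supports and uniformly bounded derivatives of each order, such that $\zeta_i=1$ on an interval $[y_i-i,y_i+i]$. Define $u$ by
\[
u'(y)=1+c\sum_i\zeta_i(y)\,\xi_i^{-\alpha}\big(1-\cos\xi_i(y-y_i)\big).
\]
For small $c$ this satisfies \eqref{eq:H} with $\UU=2$. Every $u_\xi$, $\xi\in[1,\infty]$, is a locally uniform limit of profiles $u(y_i+\cdot)-u(y_i)$. By lower semicontinuity it suffices, given $t$ and $\nu$, to find one $u_\xi$ that satisfies \eqref{eq:opt} at time $t$.

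Let $n$ attain the minimum in \eqref{eq:K}. If $n=1$, take $u_\infty$. Its trajectory from frequency $t/2$ to $-t/2$ is damped by exactly $\e^{-\nu t^3/12}$. If $n\geq2$, put $\tau=t/n$ and $\ell=\frac p3|\log\nu|$. Comparing with $n-1$ and $n+1$ gives $2\ell\leq\nu\tau^3\leq11\ell$. Choose $\xi$ so that $\xi/\mu=\tau$ in \eqref{eq:uxi}. As $\nu\to0$, uniformly in $t$,
\[
\Gamma=\mu^2\nu\tau^3=\nu\tau^3+o(1)\asymp|\log\nu|,\qquad\vartheta=\nu^{\alpha/3+o(1)},\qquad\xi\leq t.
\]
So Proposition \ref{prop:echo} applies, and its lower bound equals $\e^{-\nu t^3/(12n^2)}\nu^{(n-1)(\alpha/3+o(1))}$. Since $p>\alpha$, this exceeds $\e^{-K_p(t,\nu)}$ for small $\nu$.
\end{proof}

\begin{remark}\label{rem:alpha}
When $\nu=0$, the operator $S^{u_\xi}(\tau)$ is multiplication by $\e^{-i\xi y}\e^{i\vartheta\sin\xi y}$. This periodic function has mean $\vartheta/2+O(\vartheta^2)\asymp\tau^{-\alpha}$. Hence the profile above has $\|S_0(t)\|_*\gtrsim t^{-\alpha}$ for large $t$.
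\end{remark}

\section{A trace formula and the rigidity of the Couette flow}
In this section $u$ satisfies $u(y)-u(z)\geq m(y-z)$ for $y>z$ and changes sign at $y=0$, so that $yu(y)\geq my^2$. The diffusivity $\nu>0$ is arbitrary, and constants may depend on $m$. For $t>0$, let $X$ be the Brownian motion $B$ conditioned on $B_t=0$. Given $\phi\in C_c^\infty([t_0,t_0'])$ with $t_0>0$, define
\begin{equation}\label{eq:D}
\mathcal D^u(y)=\int\phi(t)\,\E\,\e^{-i\int_0^tu(y+X_s)\dd s}\,\dd t.
\end{equation}

\begin{proposition}\label{prop:trace}
The resolvent of $L_\nu$ is compact and $\mathcal D^u\in L^1(\R)$. For all $\rho\geq1$ and integers $j\geq1$,
\begin{align}
\Big|\int\mathcal D^u\,\dd y\Big|&\leq C(1+\nu)\|\phi\|_{C^3}\sup_{\lambda\in\spec L_\nu}\frac{\e^{-t_0\Re\lambda}}{|1+\lambda|},\label{eq:T1}\\
\int_{|y|>\rho}|\mathcal D^u|\,\dd y&\leq C_j(1+\nu)^{C_j}\|\phi\|_{C^{j+2}}\,\rho^{-j/4}.\label{eq:T2}
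\end{align}
The supremum over an empty spectrum is zero, and the constants depend only on $m,t_0,t_0'$ and $j$.
\end{proposition}

\subsection{Resolvent bounds}
\begin{lemma}\label{lem:res}
The operator $R=(1+L_\nu)^{-1}$ is Hilbert--Schmidt, and
\[
\|R\|_{\rm HS}^2\leq C(1+\nu)\nu^{-1/2},\qquad\|\l y\r^{j/4}R^j\|\leq C_j(1+\nu)^{C_j}.
\]
\end{lemma}

\begin{proof}
We use a multiplier as in \cite{AH}. Let $H=-\nu\de_{yy}+1+|y|$, and let $\varsigma(y)$ be $y/\sqrt\nu$ truncated to $[-1,1]$. For $g\in C_c^\infty$,
\[
\Re\int(1+L_\nu)g\,(1-i\varsigma)\bar g\,\dd y\geq\frac\nu2\|g'\|^2+\frac12\|g\|^2+m\int(|y|-\sqrt\nu)_+|g|^2\dd y\geq\frac{c\|H^{1/2}g\|^2}{1+\sqrt\nu}.
\]
Also $\|H^{1/2}(1+i\varsigma)g\|\leq C\|H^{1/2}g\|$. Since $C_c^\infty$ is a core, we get
\[
R=H^{-1/2}MH^{-1/2},\qquad\|M\|\leq C(1+\sqrt\nu).
\]
H\"older's inequality for Schatten norms gives $\|R\|_{\rm HS}\leq\|M\|\,\|H^{-1}\|_{\rm HS}$. The eigenvalues of $H$ are $1+\nu^{1/3}e_n$ with $e_n\geq cn^{2/3}$, $n\geq1$. So $\|H^{-1}\|_{\rm HS}^2\leq C\nu^{-1/2}$, which proves the first bound.

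The factorization also gives $\|\l y\r^{1/2}R\|\leq C(1+\sqrt\nu)$. By \eqref{eq:FK} we have $|Rg|\leq(1-\nu\de_{yy})^{-1}|g|$, and hence $\|\l y\r^{2q}R\l y\r^{-2q}\|\leq C_q(1+\nu)^q$ for $q\geq0$. Complex interpolation bounds $\l y\r^{q+1/4}R\l y\r^{-q}$ by the geometric mean of these two quantities. Composing these operators for $q=0,\frac14,\dots,\frac{j-1}4$ proves the second bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trace}}
Let $\psi(t)=\sqrt{4\pi t}\,\phi(t)$. Integration by parts gives, for every $n$,
\[
\mathcal A:=\sqrt\nu\int\psi(t)S(t)\,\dd t=\sqrt\nu\,R^n\int\big[(1+\de_t)^n\psi\big]S(t)\,\dd t.
\]
Taking $n=2$ shows that $\mathcal A$ is trace class. By \eqref{eq:FK} it has a continuous kernel with diagonal $\mathcal D^u$. Here we use that a Brownian bridge spends no time in the countable set of jumps of $u$. Consequently $\Tr(w\mathcal A)=\int w\mathcal D^u\,\dd y$ for every bounded $w$ \cite{Bri}. The left-hand side of \eqref{eq:T2} is therefore at most the trace norm of $\mathbf 1_{|y|>\rho}\mathcal A$. Taking $n=j+2$ and using Lemma \ref{lem:res} proves \eqref{eq:T2}.

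By Lidskii's theorem \cite{Simon}, $\Tr\mathcal A$ is the sum of the eigenvalues of $\mathcal A$, counted with algebraic multiplicity. The generalized eigenspace of a nonzero eigenvalue is finite dimensional and invariant under $R$ and $S(t)$. It thus splits into spaces of generalized eigenvectors of $L_\nu$. On the one belonging to $\lambda$, the only eigenvalue of $\mathcal A$ is $\sqrt\nu\int\psi\e^{-t\lambda}\dd t$. Summing over the eigenvalues of $L_\nu$ with multiplicity, and using $\Re\lambda\geq0$, we find
\[
|\Tr\mathcal A|\leq\sqrt\nu\sum_\lambda\Big|\int\psi\e^{-t\lambda}\dd t\Big|\leq C\sqrt\nu\,\|\phi\|_{C^3}\sum_\lambda\frac{\e^{-t_0\Re\lambda}}{|1+\lambda|^3}.
\]
Weyl's inequality $\sum_\lambda|1+\lambda|^{-2}\leq\|R\|_{\rm HS}^2$ and Lemma \ref{lem:res} now give \eqref{eq:T1}.\qed

\subsection{Proof of Theorem \ref{thm:rigid}}
After a translation, $u$ changes sign at $0$. If the conclusion fails, there are $\nu_n\to0$ such that $L_{\nu_n}$ has no eigenvalue with $|\lambda|\leq n$. Fix $\phi\in C_c^\infty(0,\infty)$. Along this sequence, \eqref{eq:T1} gives $\int\mathcal D^u\,\dd y\to0$.

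On the other hand, $\mathcal D^u$ is uniformly bounded and converges to $\widehat\phi(u(y))$ at each continuity point of $u$. Its tails are uniformly small by \eqref{eq:T2}. Let $Y$ be the generalized inverse of $u$, which is Lipschitz. We conclude that
\[
0=\int\widehat\phi(u(y))\,\dd y=\int\widehat\phi(v)Y'(v)\,\dd v.
\]
Thus the Fourier transform of $Y'$ vanishes on $(0,\infty)$. Since $Y'$ is real, it vanishes on $(-\infty,0)$ too. So $Y'$ is a bounded polynomial, hence a constant, and $u$ is affine.\qed

\begin{remark}\label{rem:C1}
Let $u\in C^1(\R)$ be arbitrary. Suppose that $\|f_{\neq}(t)\|_{L^2}\leq C\e^{-c\nu t^3}\|f^{in}_{\neq}\|_{L^2}$ for all data, all $t$ and all small $\nu$. Then $u$ is affine. Indeed, rescale $y-y_0$ by $\nu^{1/3}$ and $t$ by $\nu^{-1/3}$. The rescaled profiles converge to a linear one with slope $u'(y_0)$, and lower semicontinuity gives $\e^{-u'(y_0)^2t^3/12}\leq C\e^{-ct^3}$ for all $t$. Hence $|u'|^2\geq12c$ everywhere, and Remark \ref{rem:super} applies to $u$ or $-u$.
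\end{remark}

\section{The decay rate of an individual profile}
We finally prove Theorem \ref{thm:rate}. The main point is that a spectral gap forces regularity. For an interval $I$, we denote by $cI$ the concentric interval of length $c|I|$.

\begin{proposition}\label{prop:gain}
Assume \eqref{eq:H}, and that $\Lambda(\nu)\geq E_p(\nu)$ for all small $\nu$. For each $\gamma>0$ there is $\delta=\delta(\alpha,p,\gamma)>0$ with the following property. If $\beta\geq\alpha$ and $I$ is a bounded interval such that
\[
\|u'\|_{C^\beta(I)}\leq A,\qquad(\beta+\gamma)\sup_Iu'\leq p,
\]
then $\|u'\|_{C^{\beta+\delta}(\frac12I)}\leq A'$. The constant $A'$ depends on $u,p,\gamma,\beta,A$ and $|I|$, but not on the position of $I$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:gain}}
Note that $\beta\leq p$, and that $u'\leq p/\alpha$ on $I$. Let $\xi$ be large, and let $\eta>0$ be a small number to be chosen in terms of $\alpha,p,\gamma$. In exponents $C\eta$, the constant $C$ depends only on $p$. All estimates are uniform in the base point $y_1\in\frac34I$.

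\subsubsection*{Step 1: the trace is small}
Put $\mu=u'(y_1)$ and
\[
U(y)=\frac\xi\mu\big[u(y_1+y/\xi)-u(y_1)\big],\qquad\varepsilon=6\beta\log\xi,\qquad\nu=\mu\varepsilon\xi^{-3}.
\]
Then $U(0)=0$ and $U'\geq\alpha/p$. The operator $L^u_\nu$ is unitarily equivalent to $iu(y_1)+\frac\mu\xi L^U_\varepsilon$. Since $|\log\nu|=(3+o(1))\log\xi$ and $p/\mu\geq\beta+\gamma$, every eigenvalue of $L^U_\varepsilon$ satisfies
\[
\Re\lambda\geq\frac\xi\mu E_p(\nu)=\Big(\frac32+o(1)\Big)\Big(\frac p\mu\Big)^{2/3}\beta^{1/3}\log\xi\geq\Big(\frac32\beta+\gamma_1\Big)\log\xi,
\]
where $\gamma_1=\gamma_1(\alpha,p,\gamma)>0$. From now on the diffusivity is $\varepsilon$. Fix a nonzero $\phi_0\geq0$ in $C_c^\infty(1,1+\eta)$, and in \eqref{eq:D} take
\[
\phi(t)=t^{-1}\e^{\varepsilon t^3/12}\phi_0(t),\qquad\text{so that}\qquad\|\phi\|_{C^j}\leq C_j\,\xi^{\beta/2+C\eta}.
\]
Then \eqref{eq:T1} gives
\begin{equation}\label{eq:small}
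\Big|\int\mathcal D^U\dd y\Big|\leq C\xi^{-\beta-\gamma_1+C\eta}.
\end{equation}

\subsubsection*{Step 2: localization}
Let $\rho=\xi^\eta$. Taylor's formula gives $U(y)=y+Q(y)+W(y)$, where $Q$ is a polynomial with monomials $O(\xi^{1-n})y^n$, $2\leq n<\beta+1$, and
\[
|W(y)|\leq C\xi^{-\beta}|y|^{1+\beta},\qquad|W'(y)|\leq C\xi^{-\beta}|y|^\beta,\qquad|y|\leq\xi|I|/8.
\]
Define
\[
V=y+\chi\Big(\frac y{3\rho}\Big)Q,\qquad w=\chi\Big(\frac y\rho\Big)W.
\]
Both $V$ and $V+w$ vanish at $0$ and have slope $1+o(1)$ on $\R$, and $V+w=U$ on $[-\rho,\rho]$. Moreover,
\begin{equation}\label{eq:w}
\|w\|_{L^\infty}+\|w\|_{L^1}\leq C\xi^{-\beta+C\eta}.
\end{equation}
By \eqref{eq:T2}, the region $|y|>\rho/2$ contributes $O(\xi^{-\infty})$ to the integrals of $\mathcal D^U$, $\mathcal D^{V+w}$ and $\mathcal D^V$. Since $\varepsilon=O(\log\xi)$, the event $\sup|X|>\rho/2$ has probability $O(\xi^{-\infty})$. Therefore
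\[
\int\mathcal D^U\dd y=\int\mathcal D^{V+w}\dd y+O(\xi^{-\infty}),\qquad\int\mathcal D^V\dd y=\int\chi(y/\rho)\mathcal D^V\dd y+O(\xi^{-\infty}).
\]
For every $t\in[1,1+\eta]$ and every path, the phase $\Phi(y)=\int_0^tV(y+X_s)\dd s$ satisfies $\Phi'\geq1/2$ and $|\Phi^{(n)}|\leq C_n\rho^{1-n}$ for $n\geq1$. Repeated integration by parts in $y$ then shows that $\int\mathcal D^V\dd y=O(\xi^{-\infty})$.

\subsubsection*{Step 3: the term linear in $w$}
Expand $\exp(-i\int_0^tw(y+X_s)\dd s)$ to first order. After integration in $y$, the remainder is at most $t^2\|w\|_{L^\infty}\|w\|_{L^1}$. The measure $\dd y\,\mathbb P(\dd X)$ on loops $s\mapsto y+X_s$ is invariant under rotations of the time circle. So in the linear term we may evaluate $w$ at the base point of the loop. By Step 2 and \eqref{eq:w},
\begin{equation}\label{eq:lin}
\int\mathcal D^U\dd y=-i\iint t\phi(t)\,w(y)\,G(t,y)\,\dd y\,\dd t+O(\xi^{-3\beta/2+C\eta}),
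\end{equation}
where $G(t,y)=\E\,\e^{-i\int_0^tV(y+X_s)\dd s}$. We claim that for every $N$, $|y|\leq2\rho$ and $t\in[1,1+\eta]$,
\begin{equation}\label{eq:G}
G(t,y)=\e^{-ity-\varepsilon t^3/12}\big(1+O(\rho^2/\xi)\big)+O(\xi^{-N}).
\end{equation}

Let $Z(X)=\int_0^tQ(y+X_s)\dd s$. On the event $\sup|X|\leq\rho$, the phase in $G$ is $ty+\int_0^tX_s\dd s+Z(X)$, and $Z(X)=O(\rho^2/\xi)$. There we may replace $\e^{-iZ}$ by a Taylor polynomial $T(Z)$ of high degree, with error $O(\xi^{-N})$. The complementary event contributes $O(\xi^{-\infty})$ before and after this replacement, by Gaussian moment bounds.

The variable $\int_0^tX_s\dd s$ is Gaussian with variance $\varepsilon t^3/6$, and its covariance with $X_s$ is $\sigma(s)=\varepsilon s(t-s)$. Completing the square gives
\[
\E\big[\e^{-i\int_0^tX_s\dd s}\,T(Z(X))\big]=\e^{-\varepsilon t^3/12}\,\E\,T(Z(X-i\sigma)).
\]
Since $|\sigma|\leq\rho$, we have $\E|Z(X-i\sigma)|^n\leq C_n(\rho^2/\xi)^n$. This proves \eqref{eq:G}.

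\subsubsection*{Step 4: conclusion}
Insert \eqref{eq:G} into \eqref{eq:lin}, and use \eqref{eq:small}, \eqref{eq:w} and the definition of $\phi$. With $\delta=\frac15\min\{\gamma_1,\alpha,1\}$ and $\eta$ small, we obtain
\[
\Big|\int\widehat{\phi_0}\,w\,\dd y\Big|\leq C\xi^{-\beta+C\eta}\big(\xi^{-\gamma_1}+\xi^{-\beta/2}+\xi^{-1}\big)\leq C\xi^{-\beta-2\delta}.
\]
Let $\tilde u$ be $u$ minus its value at the center of $I$, multiplied by a smooth cutoff supported in $I$ and equal to $1$ on $\frac78I$. The function $\widehat{\phi_0}$ is Schwartz and orthogonal to all polynomials. Hence
\[
2\pi\,\phi_0(D/\xi)\tilde u(y_1)=\int\widehat{\phi_0}(y)\,\tilde u(y_1+y/\xi)\,\dd y=\frac\mu\xi\int\widehat{\phi_0}\,w\,\dd y+O(\xi^{-\infty}).
\]
Since $\tilde u$ is real, the pieces $F_\xi=\phi_0(|D|/\xi)\tilde u$ satisfy $|F_\xi|\leq C\xi^{-1-\beta-2\delta}$ on $\frac34I$ for all large $\xi$.

These pieces are bounded on $\R$ and have frequencies of size at most $2\xi$. Writing their derivatives as convolutions with rescaled Schwartz kernels gives $|F_\xi^{(n)}|\leq C_n\xi^{n-1-\beta-2\delta}$ on $\frac12I$. Finally, $\tilde u$ is a fixed multiple of $\int_{\xi_0}^\infty F_\xi\,\dd\xi/\xi$ plus a bounded band-limited function. This bounds $u'$ in $C^{\beta+\delta}(\frac12I)$.\qed

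\subsection{Proof of Theorem \ref{thm:rate}}
Suppose first that $\Lambda(\nu)\geq E_p(\nu)$ for all small $\nu$, and let $p'<p$. We show that \eqref{eq:P} holds with $p'$. Where $u'(y)>p/\alpha$, this follows from \eqref{eq:H}. At the remaining points $u'$ is bounded and uniformly H\"older continuous. So we can choose $\gamma,h>0$, independent of $y$, such that
\[
\frac p{\sup_Iu'}-\gamma\geq\frac{p'}{u'(y)},\qquad I=(y-h,y+h).
\]
Starting from $\beta=\alpha$, apply Proposition \ref{prop:gain} repeatedly until $\beta$ exceeds the left-hand side. This takes at most $1+p/\delta$ steps and proves \eqref{eq:P} with $p'$, on intervals of a smaller fixed length. Thus $p_*(u)\geq p$, which gives the inequality $\leq$ in \eqref{eq:rate}.

Conversely, let $p<p'<p''$, where \eqref{eq:P} holds with $p''$. We use the profiles $u_j$ of Section \ref{sub:loc} with a small $h$. We claim that there are exponents $q_j<\beta_j$, taken from a fixed finite set, such that $\mu_jq_j\geq p'$ and $u_j'/\mu_j$ is bounded in $C^{\beta_j}(\R)$ uniformly in $j$.

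If $\mu_j\geq2p'/\alpha$, take $\beta_j=\alpha$ and $q_j=\alpha/2$. Otherwise $u'(y_j)$ is bounded, and $u'(y_j)/\mu_j\to1$ uniformly as $h\to0$. For small $h$, the interval $(p'/\mu_j,\,p''/u'(y_j))$ then has length bounded below. We choose $q_j<\beta_j$ in it from a fixed finite grid, and \eqref{eq:P} gives the claim.

Proposition \ref{prop:bounded}, together with \eqref{eq:scale} and \eqref{eq:KE}, now yields
\[
\|S^{u_j}_\nu(t)\|\leq C\e^{-K_{q_j}(\mu_j^{2/3}t,\nu)}\leq C\nu^{-C}\e^{-E_{\mu_jq_j}(\nu)t}\leq C\nu^{-C}\e^{-E_{p'}(\nu)t}.
\]
By \eqref{eq:loc}, the last bound also holds for $S^u_\nu(t)$ when $t\leq\nu^{-2/5}$. Lemma \ref{lem:iter} gives $\l t\r\|S_\nu(t)\|\leq\e^{-E_p(\nu)t}$ for all $t\geq\nu^{-2/5}$. In particular $\Lambda(\nu)\geq E_p(\nu)$ for small $\nu$, which is the inequality $\geq$ in \eqref{eq:rate}.\qed

\end{document}
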